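\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\Cu}{\mathcal{C}_{\mathrm{up}}}
\newcommand{\Cd}{\mathcal{C}_{\mathrm{down}}}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{On the Exact Optimality of Treating Inter-Cell Interference as Noise:\\ Capacity Regions of Cellular Networks under a Total Power Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Treating inter-cell interference as noise (TIN) is known to come within a constant gap of the capacity region of a cellular network when interference is weak enough. We show that the gap is zero when the transmitters share a total power budget and the direct links dominate by an explicit margin. The result holds for $K$-cell Gaussian networks with any number of users per cell, any connectivity and any phases, and it gives the entire capacity region of both the uplink and the downlink. The two regions coincide. They consist of the rate tuples for which an explicit $K\times K$ matrix has spectral radius at most one. With one user per cell, this is an exact capacity region for the fully connected $K$-user Gaussian interference channel. For symmetric channels with $\mathrm{INR}=\mathrm{SNR}^{\alpha}$ at high SNR, the result covers every $\alpha<1/3$. We show that TIN is strictly suboptimal for $1/3<\alpha\le 1/2$, where it still achieves the generalized degrees-of-freedom region. Under individual power constraints the gap cannot be zero, and we prove that it tends to zero throughout the interior of the TIN-optimality regime of Joudeh and Clerckx. The exact converse rests on a dimension-free reverse form of the entropy power inequality.
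\end{abstract}

\section{Introduction}
Wireless networks mostly cope with interference by adjusting transmit powers and treating interference as noise (TIN). It is a basic question whether this practice ever achieves the capacity region of a network in which interference is present.

Exact answers have been limited to sum rates. Outside strong interference \cite{Sato,HK}, the capacity region of the two-user Gaussian interference channel (IC) is unknown. Its sum capacity is achieved by TIN in the noisy interference regime \cite{SKC,MK,AV}, and there are versions of this result for more users \cite{AV,SKCm}. Tan and Jafar \cite{TJ} recently enlarged the two-user regime by a converse that uses no genie. Qu \emph{et al.} \cite{Qu} proved that TIN achieves the sum capacity of finite-alphabet channels close to regular interference-free ones. A general principle of Gaussian optimality has been asserted \cite{Khandani}, but Wydaeghe \cite{Wyd} has found a two-user channel on which Gaussian Han--Kobayashi coding is suboptimal.

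For entire regions, the answers have been approximate. Following Etkin, Tse and Wang \cite{ETW}, Geng \emph{et al.} \cite{Geng} identified a regime of the $K$-user IC in which TIN achieves the generalized degrees-of-freedom (GDoF) region and is within a constant gap of the capacity region.

\subsection{TIN in Cellular Networks}
In a cellular network, TIN means that each cell runs its single-cell capacity-achieving scheme with controlled powers and regards the other cells as noise. After the study of a 2-cell, 3-user uplink in \cite{Gher}, Joudeh and Clerckx \cite{JC} gave conditions under which this scheme achieves the GDoF region of a general uplink, and its capacity region up to a constant gap. The downlink, and an uplink--downlink duality of GDoF regions, were treated in \cite{JYCC}. The case of finite precision channel knowledge was treated in \cite{JCaire}. These works turn to approximation because the exact problem for whole regions is considered too hard \cite[Sec.~1]{JC}.

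We solve the exact problem in a large regime. One obstruction has to be removed first. Under individual power constraints, a user that backs off has power left over. It can spend this power on a low-rate message that every receiver decodes and cancels, which improves on TIN. We therefore let the transmitters share a \emph{total} power budget. This is the usual constraint in uplink--downlink duality \cite{JVG,SB}, and it leaves the GDoF region unchanged.

\subsection{Main Results and Contributions}
\subsubsection{Exact capacity regions}
Theorem \ref{th:main} gives one explicit inequality per user under which TIN, without time-sharing, achieves the whole capacity region of the uplink and of the downlink. Interference may be arbitrarily far above the noise. Theorem \ref{th:weak} gives the same conclusion at any SNR, provided that the direct gains in each cell are distinct and the cross gains are small. To our knowledge, no exact capacity region was previously established for a fully connected Gaussian network with weak interference, even for two users.

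\subsubsection{The limits of exact optimality}
On the dB scale, our condition is the one in \cite{Geng,JC} (with the first of the two in-cell alternatives of \cite{JC}) plus a margin. The margin is the strength of the strongest interference loop through the cell. Theorem \ref{th:sharp} shows that it cannot be reduced for two-user, symmetric or reciprocal ICs.

\subsubsection{A vanishing gap under individual constraints}
Theorem \ref{th:gap} returns to the model of \cite{JC}. It replaces their constant gap by one that decays polynomially in the SNR, throughout the interior of their regime.

\subsection{Notation}
Logarithms are natural and $\langle K\rangle=\{1,\dots,K\}$. We write $\rho(\cdot)$ for spectral radius, $h(\cdot)$ for differential entropy and $D(\cdot\|\cdot)$ for relative entropy. The letter $Z$, with or without an index, denotes a standard Gaussian vector independent of everything else. The \emph{power} of $X\in\mathbb{C}^n$ is $\frac1n\E\|X\|^2$, and $X$ is \emph{centered} if $\E X=0$.

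\section{System Model and Preliminaries}
There are $K\ge2$ cells. Cell $k$ has one base station and the users $\K_k=\{(l,k):l\in\langle L_k\rangle\}$, and $\K=\bigcup_k\K_k$. For $u=(l,k)$ we write $u^{\pm}=(l\pm1,k)$. Over $n$ channel uses, the uplink and the downlink are
\[
Y_i=\sum_{u\in\K}h_{ui}X_u+Z_i\quad(i\in\langle K\rangle),\qquad\qquad
Y_u=\sum_{i=1}^{K}h'_{ui}X_i+Z_u\quad(u\in\K).
\]
All signals lie in $\mathbb{C}^n$. The coefficients are fixed and known, and $|h'_{ui}|=|h_{ui}|$. For $u\in\K_k$, the direct gain is $S_u=|h_{uk}|^2$ and the cross gains are $g_{ui}=|h_{ui}|^2$, $i\ne k$. We set $g_{uk}=0$, and we order users so that $0<S_{1,k}\le\dots\le S_{L_k,k}$.

\subsection{Messages, Rates and Capacity}
Each user $u$ has an independent uniform message $W_u$ of rate $R_u$. In the uplink, $X_u$ is a function of $W_u$, and base station $k$ decodes the messages of $\K_k$. In the downlink, $X_k$ is a function of the messages of $\K_k$, and user $u$ decodes $W_u$. The \emph{total power constraint} is that the powers of all transmitted signals sum to at most $1$. Thus $S_u$ and $g_{ui}$ are the SNR and INR of a link that is given the whole budget. The capacity regions, for vanishing average error probability, are $\Cu$ and $\Cd$. We write $\mathcal{C}_{\mathrm{ind}}$ for the uplink capacity region when instead each $X_u$ has power at most $1$.

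For high-SNR statements we use the parametrization of \cite{JC}:
\begin{equation}\label{eq:alpha}
|h_{ui}|^2=P^{\alpha_{ki}^{[l]}},\qquad \alpha_{ki}^{[l]}\ge0,\qquad u=(l,k).
\end{equation}
The superscript is dropped when every cell has one user.

\subsection{Treating (Inter-cell) Interference as Noise}
In the uplink TIN scheme, user $u$ sends a Gaussian codeword of power $p_u$. Each base station successively decodes its own users, strongest first. The resulting rates are
\begin{equation}\label{eq:A}
R_u(\p)=\log\frac{A_u}{A_{u^-}},\qquad\text{where}\quad A_{0,k}=1+\sum_{u\in\K}g_{uk}p_u,\quad A_u=A_{u^-}+S_up_u .
\end{equation}
The \emph{TIN region} $\T$ consists of all $\R$ such that $\mathbf{0}\le\R\le\R(\p)$ for some $\p\ge\mathbf 0$ with $\sum_up_u\le1$. The region $\T_{\mathrm{ind}}$ is defined in the same way with $\max_up_u\le1$. In the downlink, TIN means Gaussian superposition coding and successive decoding within each cell.

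For $\R\ge\mathbf 0$ and $u=(l,k)$, define numbers $\theta_u$ and a $K\times K$ matrix $G(\R)$ by
\begin{equation}\label{eq:G}
\theta_u=\frac{e^{R_{1,k}+\dots+R_{l-1,k}}\,(e^{R_u}-1)}{S_u},\qquad\qquad G_{ik}(\R)=\sum_{u\in\K_k}(1+g_{ui})\,\theta_u .
\end{equation}

\subsection{Interference Parameters}
For $u=(l,k)$, and with $S_{0,k}=0$, let
\[
O_u=\max_i g_{ui},\qquad\qquad J_u=\max\Big\{S_{u^-},\ \max_{u'\in\K}g_{u'k}\Big\}.
\]
So $O_u$ is the strongest cross link of user $u$, and $J_u$ is the strongest link whose signal is treated as noise when $u$ is decoded in the uplink.

Consider the complete digraph on the cells, in which the edge $j\to i$ has weight $\max_{u\in\K_j}g_{ui}$. The \emph{loop gain} $\Lambda_k$ is the maximum, over directed cycles through $k$, of the smallest weight on the cycle. In particular, $\Lambda_k\le\max_u g_{uk}$.

Finally, let $d_1,d_2\ge2$ be integers such that each user has nonzero links to at most $d_1$ base stations, its own included, and each base station has nonzero links to at most $d_2$ users of other cells. One may always take $d_1=K$ and $d_2=|\K|$.

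\section{Main Results and Insights}
\subsection{Conditions for Exact TIN-Optimality}
\begin{theorem}\label{th:main}
Suppose that
\begin{equation}\label{eq:cond}
S_u>8d_1d_2\big[J_u+O_u+J_uO_u(1+\Lambda_k)\big]\qquad\text{for all }u=(l,k)\in\K .
\end{equation}
Then TIN achieves the entire capacity region of the uplink and of the downlink, and
\begin{equation}\label{eq:main}
\Cu=\Cd=\T=\big\{\R\ge\mathbf 0:\ \rho\big(G(\R)\big)\le1\big\}.
\end{equation}
\end{theorem}

The constant in \eqref{eq:cond} depends only on how many nodes hear each other, and not on the size of the network. The condition does require the direct gains within a cell to be well separated. When the cells are weakly coupled, it is enough that these gains are distinct.

\begin{theorem}\label{th:weak}
For any direct gains with $0<S_{1,k}<\dots<S_{L_k,k}$, $k\in\langle K\rangle$, there is $\varepsilon>0$ such that the conclusions of Theorem \ref{th:main} hold whenever all cross gains are at most $\varepsilon$.
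\end{theorem}

\begin{example}
Take the 2-cell, 3-user network of \cite{Gher,JC}, with users $a=(1,1)$, $b=(2,1)$ and $c=(1,2)$. The region \eqref{eq:main} is given by $\theta_a+\theta_b\le1$, $\theta_c\le1$ and
\[
\big[(1+g_{a2})\theta_a+(1+g_{b2})\theta_b\big](1+g_{c1})\theta_c\le(1-\theta_a-\theta_b)(1-\theta_c).
\]
Here $d_1=d_2=2$. Condition \eqref{eq:cond} holds, for instance, if $S_a=S_c=130$, $S_b=13000$ and all cross gains lie in $[0,1]$. \hfill$\lozenge$
\end{example}

\begin{remark}
The spectral radius of a nonnegative $K\times K$ matrix is within a factor $K$ of the largest geometric mean of its entries along a cycle. The single constraint in \eqref{eq:main} is therefore the finite-SNR form of the cyclic GDoF inequalities in \cite{Geng,JC}. The equality $\Cu=\Cd$ extends the single-cell duality of \cite{JVG} to interfering cells. \hfill$\lozenge$
\end{remark}

\begin{remark}
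Theorems \ref{th:main} and \ref{th:weak} also give exact results under individual constraints. Suppose that the uplink users have power limits $p_u$, normalized so that $\sum_up_u=1$. Every admissible code then meets the total constraint. Hence full-power TIN lies on the boundary of the capacity region, and it achieves the weighted sum capacity for the weights \eqref{eq:mu} below. \hfill$\lozenge$
\end{remark}

\subsection{Exact Optimality versus GDoF Optimality}
Under \eqref{eq:alpha} with $P>1$ we have $\Lambda_k=P^{\beta_k}$, where $\beta_k\ge0$ depends only on the strength levels. Theorem \ref{th:main} immediately gives the following.

\begin{corollary}\label{cor}
Set $\alpha_{kk}^{[0]}=0$. Then \eqref{eq:main} holds for all sufficiently large $P$ if
\begin{equation}\label{eq:condalpha}
\alpha_{kk}^{[l]}>\max_{j\ne k}\alpha_{kj}^{[l]}+\max\Big\{\alpha_{kk}^{[l-1]},\ \max_{(m,i):\,i\ne k}\alpha_{ik}^{[m]}\Big\}+\beta_k\qquad\text{for all }(l,k)\in\K .
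\end{equation}
\end{corollary}

If the links above noise level form no cycle of cells, as in many-to-one and one-to-many channels, then every $\beta_k$ is zero. For such ICs, \eqref{eq:condalpha} is the strict form of the condition of Geng \emph{et al.} In general the margin $\beta_k$ is needed.

\begin{theorem}\label{th:sharp}
Consider an IC under \eqref{eq:alpha} and the total power constraint, with $P$ sufficiently large.
\begin{enumerate}
\item[(a)] Let $K=2$ and $\beta=\min\{\alpha_{12},\alpha_{21}\}$. If $\alpha_{12}+\alpha_{21}\le\min\{\alpha_{11},\alpha_{22}\}<\alpha_{12}+\alpha_{21}+\beta$, then the sum capacity exceeds every sum rate in $\T$.
\item[(b)] Let $K\ge3$, $\alpha_{kk}=1$, and $\alpha_{ki}=\alpha\in(1/3,1/2]$ for $i\ne k$. Then the sum capacity exceeds the best sum rate of TIN, even if time-sharing between power allocations is allowed.
\end{enumerate}
\end{theorem}

\begin{remark}
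For two users, $\beta_1=\beta_2=\beta$, so part (a) matches Corollary \ref{cor} up to the case of equality. Part (a) also applies to any pair of users in a larger IC. Consider a $K$-user IC with reciprocal strengths $\alpha_{ki}=\alpha_{ik}$ in the regime of \cite{Geng}, which reads $\alpha_{kk}\ge2\max_{i\ne k}\alpha_{ki}$. At high SNR, the capacity region equals $\T$ if $\alpha_{kk}>3\max_{i\ne k}\alpha_{ki}$ for all $k$. It is strictly larger if the reverse strict inequality holds for some $k$. \hfill$\lozenge$
\end{remark}

\subsection{Individual Power Constraints}
If some $g_{ui}$ is positive, then $\mathcal{C}_{\mathrm{ind}}\ne\T_{\mathrm{ind}}$. Indeed, under TIN a user of cell $i$ attains its single-user capacity only when $u$ is silent. Yet $u$ can send at a small positive rate that both base stations decode. The gap is therefore positive, but it vanishes at high SNR.

\begin{theorem}\label{th:gap}
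Assume \eqref{eq:alpha}. Suppose that for some $\gamma>0$, and for all $(l,k)\in\K$, $j\ne k$ and $1\le m<l$,
\begin{align}
\alpha_{kk}^{[l]}&\ge\alpha_{kk}^{[m]}+\max\Big\{0,\ \min\big\{\alpha_{kj}^{[l]},\,2\alpha_{kj}^{[l]}-\alpha_{kj}^{[m]}\big\}\Big\}+\gamma,\label{eq:JC1}\\
\alpha_{kk}^{[l]}&\ge\alpha_{kj}^{[l]}+\max_{(l',i):\,i\ne k}\alpha_{ik}^{[l']}+\gamma,\label{eq:JC2}
\end{align}
where \eqref{eq:JC2} is required for $l=1$ as well. Then every $\R\in\mathcal{C}_{\mathrm{ind}}$ is within $O(P^{-\gamma/3})$ of a point of $\T_{\mathrm{ind}}$ in each coordinate as $P\to\infty$. The implied constant depends only on $|\K|$.
\end{theorem}

With $\gamma=0$, these are the TIN-optimality conditions of \cite[Th.~4]{JC}.

\section{Proofs of Achievability}\label{sec:ach}
This section uses standard Perron--Frobenius and duality arguments from power control \cite{JVG,SB}. It also defines the quantities needed in the converse.

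\begin{lemma}\label{lem:PF}
We have $\T=\{\R\ge\mathbf 0:\rho(G(\R))\le1\}$, and each point of $\T$ is dominated by some $\R^\star$ with $\rho(G(\R^\star))=1$. For any such $\R^\star$ there are $\p,\mathbf q\ge\mathbf 0$ with $\sum_up_u=\sum_kq_k=1$, $\R^\star=\R(\p)$, and
\begin{equation}\label{eq:bal}
A_{0,k}\,q_k=\sum_{u\in\K_k}p_uS_u\sigma_u,\qquad\text{where}\quad\sigma_u=\frac{1+\sum_ig_{ui}q_i}{S_u}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:A} and \eqref{eq:G}, $\R=\R(\p)$ if and only if $p_u=\theta_uA_{0,k}$ for all $k$ and $u\in\K_k$. In that case $\sum_kG_{ik}A_{0,k}=A_{0,i}-1+\sum_up_u$, so $\sum_up_u\le1$ implies $\rho\le1$. Since $G(\R)$ is nondecreasing in $\R$, we get $\rho\le1$ on $\T$.

Along any ray from the origin, $\rho(G(\R))$ grows continuously from $0$ to $\infty$. So it remains to consider $\R^\star$ with $\rho=1$. Let $\mathbf x\ge\mathbf 0$ be a right eigenvector for the eigenvalue $1$, and put $p_u=\theta_ux_k$ for $u\in\K_k$. Then $x_i=\sum_u(1+g_{ui})p_u$, so $\p\ne\mathbf 0$. Scale $\mathbf x$ so that $\sum_up_u=1$. Then $x_i=A_{0,i}$ and $\R^\star=\R(\p)$. Let $\mathbf q\ge\mathbf 0$ be a left eigenvector with sum $1$. It satisfies $q_k=\sum_{u\in\K_k}\theta_uS_u\sigma_u$, and multiplying by $A_{0,k}$ gives \eqref{eq:bal}.
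\end{proof}

Fix such $\R^\star,\p,\mathbf q$, and define
\begin{equation}\label{eq:Q}
v_u=\frac{A_{u^-}}{S_u},\qquad\qquad Q_{l,k}=\frac1{A_{l,k}}\sum_{m>l}p_{m,k}S_{m,k}\sigma_{m,k}\quad(0\le l\le L_k).
\end{equation}
Then $q_k=Q_{0,k}\ge Q_{1,k}\ge\dots\ge Q_{L_k,k}=0$. Moreover,
\begin{equation}\label{eq:mu}
\mu_u:=A_{u^-}(Q_{u^-}+\sigma_u)=A_u(Q_u+\sigma_u)>0,\qquad\text{so that}\quad R_u^\star=\log\frac{Q_{u^-}+\sigma_u}{Q_u+\sigma_u}.
\end{equation}

In the downlink, give user $u$ a Gaussian layer of power $Q_{u^-}-Q_u$. Base station $k$ then spends $q_k$, and $\sigma_u$ is the normalized power of noise plus inter-cell interference at user $u$. The hypothesis of Theorem \ref{th:main}, or that of Theorem \ref{th:weak} with small $\varepsilon$, implies $S_u\ge S_{u^-}(1+O_u)$. Hence $\sigma_u\le1/S_{u^-}\le\sigma_{u^-}$ for $l\ge2$. User $(l,k)$ can therefore decode layers $1,\dots,l$ successively at the rates \eqref{eq:mu}. This proves $\T\subseteq\Cu\cap\Cd$.

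\section{Proof of Optimality}
Theorems \ref{th:main} and \ref{th:weak} follow from the next outer bound.

\begin{theorem}\label{th:outer}
Assume the hypothesis of Theorem \ref{th:main}, or that of Theorem \ref{th:weak} with $\varepsilon$ small enough. Let $\rho(G(\R^\star))=1$, and let $\mu_u$ be given by \eqref{eq:mu}. Then every $\R\in\Cu\cup\Cd$ satisfies $\sum_u\mu_uR_u\le\sum_u\mu_uR_u^\star$.
\end{theorem}

Indeed, suppose that an achievable $\R$ had $\rho(G(\R))>1$. We could then take $\R^\star=c\R$ with $0<c<1$, contradicting Theorem \ref{th:outer}.

\subsection{Useful Lemmas}
For $X\in\mathbb{C}^n$ and $a>0$, define
\begin{equation}\label{eq:Phi}
\Phi_a(X)=a\,D\big(X\,\|\,\mathcal{N}_{\mathbb{C}}(0,aI_n)\big)=\E\|X\|^2-a\big[h(X)-n\log\pi a\big].
\end{equation}
Here $a$ is a nominal power, which need not be the power of $X$. We have $\Phi_a\ge0$, $\Phi_a(\sqrt aZ)=0$ and $\Phi_{|c|^2a}(cX)=|c|^2\Phi_a(X)$.

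Lieb's form of the entropy power inequality (EPI) \cite{DCT} states that $h(\sqrt\lambda X+\sqrt{1-\lambda}V)\ge\lambda h(X)+(1-\lambda)h(V)$ for independent $X,V$ and $\lambda\in[0,1]$. Apply it to $X/\sqrt a$ and $V/\sqrt b$ with $\lambda=a/(a+b)$. For independent centered $X,V$, this gives
\begin{equation}\label{eq:EPI}
\Phi_{a+b}(X+V)\le\Phi_a(X)+\Phi_b(V).
\end{equation}
Our main tool bounds $\Phi(X+V)$ from below.

\begin{lemma}\label{lem:rev}
Let $X,V\in\mathbb{C}^n$ be independent and centered, with $X$ bounded. Let $p\ge0$ and $0<v<t$, and suppose that $\Phi_v(V)<\infty$. Then
\begin{equation}\label{eq:rev}
\Phi_{p+t}(X+\sqrt tZ)\le\Phi_{p+v}(X+V)+\kappa(p,v,t)\,\Phi_v(V),\qquad \kappa(p,v,t)=\frac{3p}{2t}+\frac{36\,v(p+t)}{(t-v)^2}.
\end{equation}
\end{lemma}

The idea of comparing output entropies through Talagrand's transportation inequality is due to Polyanskiy and Wu \cite{PW}. Their error term is of the order of the square root of a relative entropy. Our converse needs an error that is linear in $\Phi_v(V)$, together with the coefficient $1$ in front of $\Phi_{p+v}(X+V)$. We obtain both from the convexity of $\Phi$ along the heat flow.

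The second lemma divides the receiver noises among the interfering signals. The numbers $t_u$ are the noise shares in the uplink, and the numbers $s_u$ are those in the downlink. We set $s_{L_k+1,k}=\sigma_{L_k+1,k}=0$.

\begin{lemma}\label{lem:st}
In the setting of Theorem \ref{th:outer}, there are $t_u>v_u$ and $s_u>\sigma_u$, $u\in\K$, such that for all $i$ and $u$,
\begin{align}
\textstyle\sum_ug_{ui}t_u&\le1,\label{eq:B1}\\
\textstyle S_us_{u^+}+\sum_ig_{ui}s_{1,i}&\le1,\label{eq:B2}\\
\sigma_u+c_u\,\kappa(p_u,v_u,t_u)&\le s_u,\label{eq:B3}\\
v_u+v_u\,\kappa(Q_{u^-},\sigma_u,s_u)&\le t_u,\label{eq:B4}
\end{align}
where $c_u=S_u^{-1}\sum_ig_{ui}(q_i+s_{1,i})$.
\end{lemma}

Note that \eqref{eq:B2} is equivalent to $c_u\le\sigma_u-s_{u^+}$. The two lemmas are proved in Appendices \ref{app:rev} and \ref{app:st}.

In what follows we fix a code of length $n$. Subtracting the mean of an input does not increase its power, and the receivers can compensate for the shift. So we assume that all inputs are centered. Each input takes finitely many values.

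\subsection{Proof of Theorem \ref{th:outer}: Uplink}
For $0\le l\le L_k$, let $U_{l,k}$ be $Y_k$ with the signals of users $(l+1,k),\dots,(L_k,k)$ removed. Fano's inequality, conditioned on the messages of these users, gives
\begin{equation}\label{eq:fano}
nR_u\le h(U_u)-h(U_{u^-})+o(n).
\end{equation}
Put $x_u=\Phi_{A_u}(U_u)$, including the indices $u=(0,k)$. By \eqref{eq:mu}, and with $\mu_{L_k+1,k}=0$,
\[
\mu_u-\mu_{u^+}=A_u(\sigma_u-\sigma_{u^+}),\qquad\qquad\mu_{1,k}=A_{0,k}(q_k+\sigma_{1,k}).
\]
Summing by parts in each cell and using \eqref{eq:Phi}, we obtain
\begin{multline}\label{eq:ulid}
\sum_{u\in\K}\mu_u\big[h(U_u)-h(U_{u^-})-nR_u^\star\big]\\
=\sum_{u\in\K}(\sigma_u-\sigma_{u^+})\big(\E\|U_u\|^2-x_u\big)-\sum_k(q_k+\sigma_{1,k})\big(\E\|U_{0,k}\|^2-x_{0,k}\big).
\end{multline}
Expand the second moments on the right. The coefficient of $\E\|X_u\|^2$ is $S_u\sigma_u-\sum_ig_{ui}q_i=1$, and the noises contribute $-n\sum_kq_k=-n$. By the total power constraint, these terms sum to at most zero. It therefore suffices to prove
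\begin{equation}\label{eq:ulgoal}
\sum_k(q_k+\sigma_{1,k})\,x_{0,k}\le\sum_{u\in\K}(\sigma_u-\sigma_{u^+})\,x_u .
\end{equation}

Let $f_u=\Phi_{p_u+t_u}(X_u+\sqrt{t_u}Z)$. By \eqref{eq:B1}, $U_{0,i}$ has the law of $\sum_{u\notin\K_i}h_{ui}(X_u+\sqrt{t_u}Z_u)$ plus independent Gaussian noise of power $1-\sum_ug_{ui}t_u$. Hence \eqref{eq:EPI} gives
\[
x_{0,i}\le\sum_ug_{ui}f_u .
\]
Next apply Lemma \ref{lem:rev} with $X=X_u$ and $V=U_{u^-}/h_{uk}$, where $u\in\K_k$. This gives
\[
S_uf_u\le x_u+\kappa(p_u,v_u,t_u)\,x_{u^-}.
\]
Combining these two bounds with \eqref{eq:B2} and \eqref{eq:B3}, we get
\begin{align*}
\sum_i(q_i+s_{1,i})\,x_{0,i}\le\sum_{u\in\K}c_uS_uf_u
&\le\sum_{u\in\K}\big[(\sigma_u-s_{u^+})\,x_u+(s_u-\sigma_u)\,x_{u^-}\big]\\
&=\sum_{u\in\K}(\sigma_u-\sigma_{u^+})\,x_u+\sum_k(s_{1,k}-\sigma_{1,k})\,x_{0,k}.
\end{align*}
This is \eqref{eq:ulgoal}. The uplink bound now follows from \eqref{eq:fano} and \eqref{eq:ulid} as $n\to\infty$.

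\subsection{Proof of Theorem \ref{th:outer}: Downlink}
For $u\in\K_k$, write $Y_u/h'_{uk}=X_k+V_u$. The vector $V_u$ is centered and independent of the messages of cell $k$. For $u=(l,k)$ with $0\le l\le L_k$, let
\[
\mathbf W_u=(W_{1,k},\dots,W_{l,k}),\qquad \tilde X_u=X_k-\E[X_k|\mathbf W_u],\qquad m_u=\E\|\tilde X_u\|^2 .
\]
Thus $\tilde X_{0,k}=X_k$ and $\tilde X_{L_k,k}=0$. Let $\Phi_a(\,\cdot\,|\mathbf W)$ denote the average of $\Phi_a$ over the conditional laws given $\mathbf W$. For $u\in\K$, define
\begin{gather*}
a_u=\Phi_{Q_{u^-}+\sigma_u}\big(\tilde X_{u^-}+V_u\,\big|\,\mathbf W_{u^-}\big),\qquad
b_u=\Phi_{Q_u+\sigma_u}\big(\tilde X_u+V_u\,\big|\,\mathbf W_u\big),\\
f_u=\Phi_{Q_{u^-}+s_u}\big(\tilde X_{u^-}+\sqrt{s_u}Z\,\big|\,\mathbf W_{u^-}\big),\qquad
y_u=\frac1{S_u}\sum_ig_{ui}f_{1,i},
\end{gather*}
and set $f_{L_k+1,k}=0$.

By Fano's inequality, $nR_u\le I(W_u;Y_u|\mathbf W_{u^-})+o(n)$. By \eqref{eq:mu} and \eqref{eq:Phi},
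\begin{equation}\label{eq:dlid}
\mu_u\big[I(W_u;Y_u|\mathbf W_{u^-})-nR_u^\star\big]
=\big(A_{u^-}m_{u^-}-A_um_u-p_uS_u\E\|V_u\|^2\big)-\big(A_{u^-}a_u-A_ub_u\big).
\end{equation}
We have $S_u\E\|V_u\|^2=n+\sum_ig_{ui}m_{0,i}$. So the first bracket on the right sums over $u\in\K$ to
\[
\sum_kA_{0,k}m_{0,k}-n-\sum_i(A_{0,i}-1)m_{0,i}=\sum_k\E\|X_k\|^2-n\le0 .
\]
It remains to show that the second bracket has a nonnegative sum.

The Gaussian noise in $V_u$ has power $1/S_u$. By \eqref{eq:B2}, we can split it into independent parts: one of power $s_{u^+}$, one of power $g_{ui}s_{1,i}/S_u$ for each interfering base station $i$, and a remainder. Attach the first part to $\tilde X_u$ and the $i$-th part to the signal of base station $i$. Apply \eqref{eq:EPI} to $V_u$ alone, and then to $\tilde X_u+V_u$ for each value of $\mathbf W_u$. This gives
\[
\Phi_{\sigma_u}(V_u)\le y_u,\qquad\qquad b_u\le f_{u^+}+y_u .
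\]
For $l=L_k$ the second inequality is the same as the first. Next, Lemma \ref{lem:rev}, applied for each value of $\mathbf W_{u^-}$, gives
\[
f_u\le a_u+\kappa_uy_u,\qquad\qquad\kappa_u=\kappa(Q_{u^-},\sigma_u,s_u).
\]
By \eqref{eq:B4}, $A_u+\kappa_uA_{u^-}=S_u(p_u+v_u+v_u\kappa_u)\le S_u(p_u+t_u)$. Therefore
\begin{align*}
\sum_{u\in\K}\big(A_{u^-}a_u-A_ub_u\big)&\ge\sum_{u\in\K}\big[A_{u^-}f_u-A_uf_{u^+}-(p_u+t_u)S_uy_u\big]\\
&=\sum_if_{1,i}\Big[A_{0,i}-\sum_ug_{ui}(p_u+t_u)\Big]\ \ge\ 0,
\end{align*}
where the last step is \eqref{eq:B1}. Summing \eqref{eq:dlid} over $u$ and letting $n\to\infty$ completes the proof. \hfill$\square$

\section{Proof of Suboptimality}
To prove Theorem \ref{th:sharp}, we run TIN at half power, which loses little rate, and spend the savings in rare strong bursts. Gains from this kind of power sharing are known for the symmetric two-user IC \cite{CN,TJ}.

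\emph{Part (a).} Assume $\alpha_{11}\le\alpha_{22}$. Write $S_k=P^{\alpha_{kk}}$, $g_{ki}=P^{\alpha_{ki}}$ and $R_0=\log\frac{S_1S_2}{g_{12}g_{21}}$. The TIN sum rate is
\[
\log\frac{1+g_{21}p_2+S_1p_1}{1+g_{12}p_1}+\log\frac{1+g_{12}p_1+S_2p_2}{1+g_{21}p_2}.
\]
For $p_2\le1$, the first fraction is at most $\max\{1+g_{21},S_1/g_{12}\}\le(1+P^{-\beta})S_1/g_{12}$. The second is bounded in the same way. So every sum rate in $\T$ is at most $R_0+2P^{-\beta}$.

Choose $c$ with $c_0:=\alpha_{11}-\alpha_{12}-\alpha_{21}<c<\beta$. For a fraction $P^{-c}/2$ of the time, let user 2 transmit alone with power $P^c$, at a rate of at least $R_0+(c-c_0)\log P$. For the rest of the time use TIN with $p_1=p_2=1/4$, whose sum rate is at least $\log\frac{S_1S_2}{(4+g_{12})(4+g_{21})}\ge R_0-8P^{-\beta}$. The total power is at most $1$. The overall sum rate is at least $R_0+\frac12(c-c_0)P^{-c}\log P-8P^{-\beta}$, which exceeds $R_0+2P^{-\beta}$ for large $P$.

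\emph{Part (b).} Let $x=P^{1-\alpha}$ and $R_0=K\log\frac{x}{K-1}$. For arbitrary $\p\ge\mathbf 0$, let $\eta_k=Pp_k/(1+P^\alpha\sum_{j\ne k}p_j)$ be the SINR of user $k$. The AM--GM inequality gives $\prod_k\eta_k\le e^{R_0}$. A product of $m\ge2$ distinct SINRs is at most $x^m$, as one sees by ordering these users cyclically and keeping only the next user in each denominator. Also $\sum_k\eta_k\le P\sum_kp_k$. Hence $\prod_k(1+\eta_k)\le e^{R_0}+2^Kx^{K-1}+P\sum_kp_k$, and
\[
\sum_k\log(1+\eta_k)\le R_0+O(x^{-1})+O(Px^{-K})\sum_kp_k .
\]
Since $K\ge3$ and $\alpha\le1/2$, both $x^{-1}$ and $Px^{-K}$ are at most $P^{-\alpha}$. The bound is affine in $\p$, so TIN with time-sharing achieves at most $R_0+O(P^{-\alpha})$.

Choose $c$ with $1-2\alpha<c<\alpha$. In a burst, each user superposes a private Gaussian codeword of power $P^{-\alpha}$ and a common one of power $P^c$, as in \cite{HK,ETW}. Each receiver jointly decodes all $K$ common codewords. They arrive with powers of at least $P^{\alpha+c}$ in noise of power $x+K$, so each can have rate $\frac1K\log\big(1+\frac{KP^{\alpha+c}}{x+K}\big)$. The receiver then decodes its private codeword at rate $\log(1+x/K)$. The sum rate in a burst is thus at least $R_0+(c+2\alpha-1)\log P-O(1)$.

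Use bursts for a fraction $P^{-c}/(4K)$ of the time. Otherwise use TIN with $p_k=1/(2K)$, whose sum rate is at least $R_0-O(P^{-\alpha})$. The total power is at most $1$, and the overall sum rate is $R_0+\Omega(P^{-c}\log P)$. Since $c<\alpha$, the claim follows. \hfill$\square$

\section{Proof of the Vanishing Gap}
We prove Theorem \ref{th:gap} by reading off a TIN power allocation from the output entropies of an arbitrary code. Let $\N(X)=\frac1{\pi e}e^{h(X)/n}$ be the entropy power, and let $\I_s(X)=\frac1nI(X;X+\sqrt sZ)$. The EPI states that $\N(X+V)\ge\N(X)+\N(V)$ for independent $X,V$. It also holds for conditional entropies when $X,V$ are conditionally independent \cite[Ch.~2]{EGK}. The last inequality below is a refinement in the spirit of \cite{Courtade}.

\begin{lemma}\label{lem:three}
Let $X,V$ be independent with finite powers, let the power of $V$ be at most $w$, and let $s>0$. Then $\I_s(V)\le\log(1+w/s)$, and
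\begin{align}
\N(X+V+\sqrt sZ)&\le\N(X+\sqrt sZ)\,e^{\I_s(V)},\label{eq:F1}\\
\tfrac1nI(X;X+V)&\ge\I_s(X)-\log(1+w/s),\label{eq:F2}\\
(1+w/s)\,\N(X+V)&\ge\N(X)+\N(V)\,e^{\I_s(X)},\label{eq:F3}
\end{align}
where in \eqref{eq:F3} both vectors have finite entropy.
\end{lemma}
\begin{proof}
The first claim is the Gaussian capacity bound. Inequality \eqref{eq:F1} restates $I(V;X+V+\sqrt sZ)\le I(V;V+\sqrt sZ)$. For \eqref{eq:F2}, note that
\[
I(X;X+V)\ge I(X;X+V+\sqrt sZ)\ge h(X+\sqrt sZ)-n\log\pi e(s+w).
\]
For \eqref{eq:F3}, let $B=X+\sqrt sZ$. Since $B-(X+V)$ has power at most $s+w$, we have $\frac1nI(X+V;B)\ge\I_s(X)-\log(1+w/s)$. Hence the left side of \eqref{eq:F3} is at least $\N(X+V|B)e^{\I_s(X)}$. Now apply the conditional EPI and use $\N(X|B)e^{\I_s(X)}=\N(X)$.
\end{proof}

Let $\delta=P^{-\gamma/3}$, and write $a\lesssim b$ for $a\le(1+O(\delta))b$. Fix an uplink code with centered inputs of power at most $1$, and define $U_u$ as in \eqref{eq:fano}.

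\emph{Step 1: one interfering cell.} Fix cells $k\ne i$. For $u=(l,k)$, write $g_l=g_{ui}\ge1$, $r_l=g_l/S_u$, $X_l'=h_{ui}X_u$ and $\hat X_l=X_l'+\sqrt\delta Z_l$. Let $T_l=\hat X_1+\dots+\hat X_l$. We claim that
\begin{equation}\label{eq:claim}
\sum_{l=1}^{L_k}r_l\,\N(U_{l,k})\lesssim\N(T_{L_k}).
\end{equation}
Condition \eqref{eq:JC1} gives $r_m/r_l\ge\delta^{-3}\min\{g_m,g_l\}$ for $m<l$. In particular, $r_l$ is decreasing. Fix $l$, and for $m<l$ put $z_m=\delta r_m/r_l$ and $\bar g_m=\max_{m<j\le l}g_j$. Then
\begin{equation}\label{eq:z}
z_m\ge\delta^{-2}\min\{g_m,\bar g_m\}.
\end{equation}

The vector $(h_{ui}/h_{uk})U_{l,k}$ is a sum of independent terms. These are $X_l'$, the vectors $X_m'$ ($m<l$) with powers scaled by $r_l/r_m$, and a remainder whose power is $O(\delta^3)$ by \eqref{eq:JC2}. Add $\sqrt\delta Z$, which does not decrease the entropy, and remove all terms but $X_l'$ one at a time by \eqref{eq:F1}. We get
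\begin{equation}\label{eq:peel}
r_l\,\N(U_{l,k})\lesssim\N(\hat X_l)\exp\sum_{m<l}\I_{z_m}(X_m').
\end{equation}
For $l=1$ this reads $r_1\N(U_{1,k})\lesssim\N(T_1)$. For $l\ge2$, let $s=g_l/\delta$. By data processing and the chain rule,
\[
\I_s(T_{l-1})\ge\frac1n\sum_{m<l}I(X_m';X_m'+V_m),\qquad V_m=T_{l-1}+\sqrt sZ-\sum_{j\le m}X_j' .
\]
Here $V_m$ is independent of $X_m'$ and has power $O(\bar g_m/\delta)$. If $g_m>\bar g_m$, then \eqref{eq:F2} and \eqref{eq:z} show that $\frac1nI(X_m';X_m'+V_m)\ge\I_{z_m}(X_m')-O(\delta)$. If $g_m\le\bar g_m$, the same inequality holds because $\I_{z_m}(X_m')\le g_m/z_m\le\delta^2$. So the sum in \eqref{eq:peel} is at most $\I_s(T_{l-1})+O(\delta)$.

The power of $\hat X_l$ is at most $2\delta s$. Hence \eqref{eq:peel} and \eqref{eq:F3} give
\[
\N(T_{l-1})+r_l\,\N(U_{l,k})\lesssim\N(T_{l-1})+\N(\hat X_l)\,e^{\I_s(T_{l-1})}\lesssim\N(T_l),
\]
and \eqref{eq:claim} follows by induction.

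\emph{Step 2: all interfering cells.} For large $P$, the vector $U_{0,i}$ has the law of a sum of independent vectors $T_{L_k}$, $k\ne i$, and Gaussian noise of power at least $1-|\K|\delta$. By the EPI and \eqref{eq:claim},
\begin{equation}\label{eq:all}
1+\sum_{u\in\K}g_{ui}\,\N(U_u)/S_u\lesssim\N(U_{0,i}).
\end{equation}

\emph{Step 3: the power allocation.} Let $p_u=\big(\N(U_u)-\N(U_{u^-})\big)/S_u\ge0$. By \eqref{eq:JC1} and \eqref{eq:JC2}, the power of $U_u$ is $\lesssim S_u$, so $p_u\le\N(U_u)/S_u\lesssim1$. Define $A_u$ from this $\p$ by \eqref{eq:A}. Then \eqref{eq:all} gives $A_{0,k}\lesssim\N(U_{0,k})$, and so $A_u=A_{0,k}+\N(U_u)-\N(U_{0,k})\lesssim\N(U_u)$ for $u\in\K_k$. Therefore
\[
R_u(\p)=\log\Big(1+\frac{\N(U_u)-\N(U_{u^-})}{A_{u^-}}\Big)\ge\log\frac{\N(U_u)}{\N(U_{u^-})}-O(\delta).
\]
By \eqref{eq:fano}, the right side is at least $R_u-O(\delta)-o(1)$ as $n\to\infty$. Dividing $\p$ by $1+O(\delta)$ makes it feasible and lowers each rate by $O(\delta)$. Since $\T_{\mathrm{ind}}$ is compact, the theorem follows. \hfill$\square$

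\section{Conclusion and Future Directions}
Under a total power constraint and an explicit condition on the gains, TIN achieves the exact capacity region of a cellular network, and the uplink and downlink regions are equal. For symmetric ICs at high SNR, this exact optimality ends at $\alpha=1/3$, while GDoF optimality continues to $\alpha=1/2$. Under individual constraints, the gap of TIN is positive but vanishes throughout the interior of the regime of \cite{JC}.

Several questions remain open. The constant $8d_1d_2$ has not been optimized. The margin $\beta_k$ has been shown to be necessary only for two-user, symmetric and reciprocal ICs. Finally, the in-cell condition of \cite{JC} has a second alternative, the term $2\alpha_{kj}^{[l]}-\alpha_{kj}^{[m]}$ in \eqref{eq:JC1}. Theorem \ref{th:gap} covers it, but Corollary \ref{cor} has no counterpart for it.

\appendix
\section{Proof of Lemma \ref{lem:rev}}\label{app:rev}
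Identify $\mathbb{C}^n$ with $\mathbb{R}^d$, $d=2n$, and multiply all vectors by $\sqrt2$. Then $Z$ is a real standard Gaussian vector and $\Phi_a(X)=aD(X\|\mathcal{N}(0,aI))$. Put
\[
\Phi=\Phi_{p+v}(X+V),\qquad \Delta=\Phi_v(V),\qquad F(s)=\Phi_{p+s}(X+\sqrt sZ)\quad(s>0).
\]
We must show that $F(t)\le\Phi+\kappa(p,v,t)\Delta$.

Let $f_s$ be the density of $Y_s=X+\sqrt sZ$, let $\varphi_a$ be the density of $\mathcal{N}(0,aI)$, and let $\psi_s=\log(\varphi_{p+s}/f_s)$. We have $-\nabla^2\log f_s(y)=I/s-\operatorname{Cov}(X|Y_s=y)/s^2$. Hence
\begin{equation}\label{eq:hess}
\nabla^2\psi_s\preceq\frac{p}{s(p+s)}\,I .
\end{equation}
Since $X$ is bounded, so is $\nabla^2\psi_s$. This justifies differentiating under the expectations below.

\emph{Step 1: the shape of $F$.} By \eqref{eq:EPI}, $F'\le0$. Let $\mathsf J(s)=-\E\operatorname{tr}\nabla^2\log f_s(Y_s)$ be the Fisher information. We use the standard identities \cite{Villani}
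\[
\frac{d}{ds}h(Y_s)=\frac12\mathsf J(s),\qquad\qquad\mathsf J'(s)=-\E\|\nabla^2\log f_s(Y_s)\|_{\mathrm F}^2,
\]
where $\|\cdot\|_{\mathrm F}$ is the Frobenius norm. Since $F(s)=\frac12(\E\|X\|^2+sd)+(p+s)\big[\frac d2\log2\pi(p+s)-h(Y_s)\big]$, they give
\begin{equation}\label{eq:F2nd}
F''(s)=\frac{d}{2(p+s)}-\mathsf J(s)-\frac{p+s}2\,\mathsf J'(s)=\frac{p+s}2\,\E\|\nabla^2\psi_s(Y_s)\|_{\mathrm F}^2 .
\end{equation}

\emph{Step 2: replacing $V$ by a Gaussian.} Fix $s\in(v,t]$. Let $V^\ast\sim\mathcal{N}(0,vI)$, and define $\Psi(y)=\E\psi_s(X+\sqrt{s-v}\,Z+y)$. Then $F(s)=-(p+s)\E\Psi(V^\ast)$. By \eqref{eq:EPI}, and because the relative entropy of $X+V+\sqrt{s-v}\,Z$ with respect to $f_s$ is nonnegative,
\[
\Phi\ge\Phi_{p+s}\big(X+V+\sqrt{s-v}\,Z\big)\ge-(p+s)\E\Psi(V).
\]
Thus $F(s)\le\Phi+(p+s)\E[\Psi(V)-\Psi(V^\ast)]$.

Talagrand's inequality \cite{Talagrand} provides a coupling with $\E\|V-V^\ast\|^2\le2vD(V\|V^\ast)=2\Delta$. The bound \eqref{eq:hess} also holds for $\nabla^2\Psi$. By Taylor's theorem and the Cauchy--Schwarz inequality,
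\[
\E[\Psi(V)-\Psi(V^\ast)]\le\sqrt{2\Delta\,\E\|\nabla\Psi(V^\ast)\|^2}+\frac{p\Delta}{s(p+s)} .
\]
Now $\E\nabla\Psi(V^\ast)=\E\nabla\psi_s(Y_s)=0$, because both $\nabla\log f_s(Y_s)$ and $Y_s$ are centered. The Gaussian Poincar\'e inequality states that $\operatorname{Var}\xi(V^\ast)\le v\E\|\nabla\xi(V^\ast)\|^2$ for Lipschitz $\xi$. Apply it to each coordinate of $\nabla\Psi$, and then use Jensen's inequality and \eqref{eq:F2nd}:
\[
\E\|\nabla\Psi(V^\ast)\|^2\le v\,\E\|\nabla^2\Psi(V^\ast)\|_{\mathrm F}^2\le v\,\E\|\nabla^2\psi_s(Y_s)\|_{\mathrm F}^2=\frac{2vF''(s)}{p+s}.
\]
With $M=v(p+t)\Delta$, we conclude that
\begin{equation}\label{eq:ode}
F(s)\le\Phi+\frac{p\Delta}{s}+2\sqrt{MF''(s)},\qquad v<s\le t .
\end{equation}

\emph{Step 3: averaging over $s$.} Let $\ell=t-v$ and $w(s)=(s-v)^4/(4\ell^3)$. Then $w''$ is a probability density on $[v,t]$, $w(v)=w'(v)=0$, and $(w'')^2/w=36/\ell^3$. Integrating by parts twice and using $F'(t)\le0$, we get
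\[
\int_v^tw''F\,ds=F(t)-w(t)F'(t)+\int_v^twF''\,ds\ \ge\ F(t)+\int_v^twF''\,ds .
\]
On the other hand, $(s-v)/s\le\ell/t$ gives $\int_v^tw''(s)s^{-1}ds\le3/(2t)$, and the AM--GM inequality gives $2w''\sqrt{MF''}\le wF''+36M/\ell^3$. So \eqref{eq:ode} yields
\[
\int_v^tw''F\,ds\le\Phi+\frac{3p\Delta}{2t}+\frac{36M}{\ell^2}+\int_v^twF''\,ds .
\]
The integrals of $wF''$ cancel, and \eqref{eq:rev} follows. \hfill$\square$

\section{Proof of Lemma \ref{lem:st}}\label{app:st}
Since $\sum_up_u=\sum_kq_k=1$, we always have
\begin{equation}\label{eq:easy}
v_u\le\frac{1+J_u}{S_u},\qquad\qquad\sigma_u\le\frac{1+O_u}{S_u}.
\end{equation}

\emph{A bound from the loop gain.} We first show that, for $u\in\K_k$,
\begin{equation}\label{eq:loop}
\sigma_up_u\le v_uQ_{u^-}\le\frac{A_{0,k}\,q_k}{S_u}\le\frac{1+\Lambda_k}{S_u}.
\end{equation}
The first two inequalities follow from \eqref{eq:bal} and \eqref{eq:Q}. For the third, let $\hat p_j=\sum_{u\in\K_j}p_u$ and $\phi_{ji}=q_i\sum_{u\in\K_j}g_{ui}p_u$. Then \eqref{eq:bal} is the conservation law
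\begin{equation}\label{eq:flow}
A_{0,j}\,q_j=q_j+\sum_i\phi_{ij}=\hat p_j+\sum_i\phi_{ji}.
\end{equation}
Call an edge heavy if its weight exceeds $\Lambda_k$. If $j\to i$ is not heavy, then $\phi_{ji}\le\Lambda_k\hat p_jq_i$. Let $\mathcal H$ be the set of cells that can be reached from $k$ by a nonempty walk along heavy edges. By the definition of $\Lambda_k$, we have $k\notin\mathcal H$. Summing \eqref{eq:flow} over $j\in\mathcal H$ gives
\[
\sum_{i\in\mathcal H}\phi_{ki}\le\sum_{j\in\mathcal H}\Big(\hat p_j+\sum_{i\notin\mathcal H}\phi_{ji}\Big).
\]
No edge from $\mathcal H\cup\{k\}$ to a cell outside $\mathcal H$ is heavy. Therefore
\[
A_{0,k}\,q_k\le\sum_{j\in\mathcal H\cup\{k\}}\Big(\hat p_j+\sum_{i\notin\mathcal H}\phi_{ji}\Big)\le(1+\Lambda_k)\sum_j\hat p_j=1+\Lambda_k ,
\]
which proves \eqref{eq:loop}.

\emph{The setting of Theorem \ref{th:main}.} Since \eqref{eq:cond} is strict, we may replace $J_u$ and $O_u$ by slightly larger positive numbers. Set
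\[
t_u=\frac1{d_2O_u},\qquad\qquad s_u=\frac1{d_1J_u}.
\]
The left side of \eqref{eq:B1} has at most $d_2$ nonzero terms, each at most $1/d_2$. The left side of \eqref{eq:B2} has at most $d_1$ nonzero terms, each at most $1/d_1$. So both inequalities hold, and $c_u\le\sigma_u$. From \eqref{eq:cond}, \eqref{eq:easy}, \eqref{eq:loop} and $d_1,d_2\ge2$, we get
\[
v_u\le\frac{t_u}{16},\qquad\sigma_u\le\frac{s_u}{16},\qquad\sigma_up_u\le v_uQ_{u^-}\le\frac{s_ut_u}8 .
\]
If $v\le t/16$, then $36vt/(t-v)^2\le2.56$, and hence $1+\kappa(p,v,t)\le4+5p/t$. The left side of \eqref{eq:B3} is therefore at most $4\sigma_u+5\sigma_up_u/t_u\le\frac78s_u$. The left side of \eqref{eq:B4} is at most $4v_u+5v_uQ_{u^-}/s_u\le\frac78t_u$.

\emph{The setting of Theorem \ref{th:weak}.} Take $s_{1,k}=2/S_{1,k}$, and take $s_u=\frac12(1/S_u+1/S_{u^-})$ for $l\ge2$. Then $s_u>1/S_u$ and $S_us_{u^+}<1$. For small $\varepsilon$, \eqref{eq:easy} bounds $s_u-\sigma_u$ from below and $v_u$ from above by positive constants. Also $p_u\le1$ and $Q_{u^-}\le1$. So the left side of \eqref{eq:B4} is at most a constant, and we let $t_u$ be twice that constant. Then $t_u\ge2v_u$, so $\kappa(p_u,v_u,t_u)$ is bounded, while $c_u=O(\varepsilon)$. All these constants depend only on the direct gains, and not on $\R^\star$ or $\varepsilon$. Hence \eqref{eq:B1}, \eqref{eq:B2} and \eqref{eq:B3} hold once $\varepsilon$ is small enough. \hfill$\square$

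\begin{thebibliography}{99}\small
\bibitem{Sato} H. Sato, ``The capacity of the Gaussian interference channel under strong interference,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, 1981.
\bibitem{HK} T. S. Han and K. Kobayashi, ``A new achievable rate region for the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, 1981.
\bibitem{SKC} X. Shang, G. Kramer and B. Chen, ``A new outer bound and the noisy-interference sum-rate capacity for Gaussian interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
\bibitem{MK} A. S. Motahari and A. K. Khandani, ``Capacity bounds for the Gaussian interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
\bibitem{AV} V. S. Annapureddy and V. V. Veeravalli, ``Gaussian interference networks: Sum capacity in the low-interference regime and new outer bounds on the capacity region,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
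\bibitem{SKCm} X. Shang, G. Kramer and B. Chen, ``New outer bounds on the capacity region of Gaussian interference channels,'' arXiv:0801.2185, 2008.
\bibitem{TJ} S. Tan and S. A. Jafar, ``An exact universal noisy-interference region in reduced parameters for the two-user Gaussian interference channel,'' arXiv:2612.33640, 2026.
\bibitem{Qu} X. Qu, L. Fan, J. Chen, J. Wang and Z. Dong, ``Local stability of treating interference as noise: An explicit sum-capacity guarantee,'' arXiv:2611.35489, 2026.
\bibitem{Khandani} A. K. Khandani, ``On the optimality of Gaussian code-books for signaling over a two-users weak Gaussian interference channel,'' arXiv:2501.14941.
\bibitem{Wyd} R. Wydaeghe, ``A counterexample to the conjectured optimality of Gaussian Han--Kobayashi coding,'' arXiv:2612.24778, 2026.
\bibitem{ETW} R. H. Etkin, D. N. C. Tse and H. Wang, ``Gaussian interference channel capacity to within one bit,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
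\bibitem{Geng} C. Geng, N. Naderializadeh, A. S. Avestimehr and S. A. Jafar, ``On the optimality of treating interference as noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
\bibitem{Gher} S. Gherekhloo, A. Chaaban, C. Di and A. Sezgin, ``(Sub-)optimality of treating interference as noise in the cellular uplink with weak interference,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016.
\bibitem{JC} H. Joudeh and B. Clerckx, ``On the optimality of treating inter-cell interference as noise in uplink cellular networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019; arXiv:1809.03309.
\bibitem{JYCC} H. Joudeh, X. Yi, B. Clerckx and G. Caire, ``On the optimality of treating inter-cell interference as noise: Downlink cellular networks and uplink-downlink duality,'' arXiv:1909.12275, 2019.
\bibitem{JCaire} H. Joudeh and G. Caire, ``Optimality of treating inter-cell interference as noise under finite precision CSIT,'' arXiv:2001.05935, 2020.
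\bibitem{JVG} N. Jindal, S. Vishwanath and A. Goldsmith, ``On the duality of Gaussian multiple-access and broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, 2004.
\bibitem{SB} M. Schubert and H. Boche, ``Solution of the multiuser downlink beamforming problem with individual SINR constraints,'' \emph{IEEE Trans. Veh. Technol.}, vol.~53, 2004.
\bibitem{DCT} A. Dembo, T. M. Cover and J. A. Thomas, ``Information theoretic inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~37, 1991.
\bibitem{PW} Y. Polyanskiy and Y. Wu, ``Wasserstein continuity of entropy and outer bounds for interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016.
\bibitem{CN} M. H. M. Costa and C. Nair, ``On the achievable rate sum for symmetric Gaussian interference channels,'' in \emph{Information Theory and Applications Workshop}, 2012.
\bibitem{EGK} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.
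\bibitem{Courtade} T. A. Courtade, ``A strong entropy power inequality,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018.
\bibitem{Villani} C. Villani, ``A short proof of the `concavity of entropy power','' \emph{IEEE Trans. Inf. Theory}, vol.~46, 2000.
\bibitem{Talagrand} M. Talagrand, ``Transportation cost for Gaussian and other product measures,'' \emph{Geom. Funct. Anal.}, vol.~6, 1996.
\end{thebibliography}
\end{document}
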